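\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\lin}{\textrm{lin-skt}}
\newcommand{\Count}{\texttt{Count}}
\newcommand{\CountM}{\texttt{CountMin}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{Fourth-Root Update Time for Turnstile Streaming Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a faster algorithm for maintaining linear sketches in turnstile streams.
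On a standard word RAM with word-size $\Theta(\log n)$, it maintains $\log n$ \Count{} or \CountM{} sketches with constantly many buckets in $O(\log n)$ words, with \emph{worst-case} update time $O(\log^{\omega-2+\eps}n)\le O(\log^{1/4+\eps}n)$.
The previous exponent, due to Alman and Yu (SODA'20), is $2\omega/3-1$. It was $0.582$ when published and is $1/2$ given the recent bound $\omega\le 9/4$.
With $O(\log^\beta n)$ words, our exponent drops to $\omega(1,\beta,1)-\beta-1\le 1/(4\beta)$.
We prove that this is \emph{optimal} for every $\beta\ge1$ among algebraic algorithms, even adaptive ones with unlimited query time.

We also remove the restriction to few buckets: for \emph{every} $k$, the point query guarantee of a $k$-bucket \Count{} sketch can be obtained in $O(k\log n)$ words with update time $O(\log^{2/3+\eps}n)$.
Finally, for streams of $\pm1$ updates and constant accuracy, we solve $\ell_2$ norm estimation, point query and heavy hitters with high probability in $O(\log n)$ words and update time $\poly\log\log n$.
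\end{abstract}

\section{Introduction}
In a turnstile stream, a vector $\nu\in\Z^n$ starts at zero and receives updates $(u,\Delta)$, each of which adds $\Delta$ to $\nu_u$. The entries stay bounded by $\poly(n)$.
The standard way to answer queries about $\nu$ in small space is to store a linear sketch $A\nu$, such as the \Count{} sketch~\cite{AMS99,CCF04} or the \CountM{} sketch~\cite{CM05}.
One repetition of such a sketch succeeds with constant probability, so failure probability $1/\poly(n)$ calls for $\Theta(\log n)$ repetitions.
The resulting growth in space is unavoidable~\cite{JW13}. We study how much the update time has to grow.

Larsen, Nelson and Nguy{\^e}n~\cite{LNN15} answered this in part for \emph{non-adaptive} algorithms, whose memory accesses depend only on $u$ and the random bits.
For point query and norm estimation, such algorithms need update time $\tilde\Omega(\sqrt{\log n})$, even with $\poly\log n$ space.
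Alman and Yu~\cite{AY20} then gave an adaptive algorithm, which buffers updates and applies them by fast matrix multiplication.
It handles the sketches they call $\lin(k,c,T)$: draw $T$ independent hash functions $h_1,\dots,h_T:[n]\to[k]$, each $c$-wise independent for a constant $c$, and keep the $kT$ counters $\sum_{u:h_j(u)=b}\nu_u$.
Both sketches above are of this kind.
For $k<\log^{o(1)}n$ and $T=O(\log n)$, their update time is $\log^{2\omega/3-1+o(1)}n$ on a standard word RAM, and $\log^{\omega/2-1+o(1)}n$ with arbitrary word operations.
Their bound is the one quoted in the recent survey~\cite{WZ26}, and we know of no improvement other than substituting a better value of $\omega$.

That value has now changed. OpenAI~\cite{Ope26a} proved $\omega\le9/4$, and Uzna\'nski~\cite{Uzn26} extended the bound to rectangular matrices (see also~\cite{ABZ26}).
Two further preprints~\cite{Ope26b,VW26} announce that these bounds are tight.
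The word RAM exponent of~\cite{AY20} thus stops at $1/2$, which only meets the non-adaptive barrier.

\subsection{Our results}
Throughout, $\eps>0$ is an arbitrarily small constant, and algorithms run on a standard word RAM with word-size $\Theta(\log n)$ unless we say otherwise.
The \emph{extra query time} is the time needed to bring the counters up to date before a query.
Our main theorem halves the exponent of~\cite{AY20} and allows many more buckets.

\newcommand{\thmmain}{
Let $k=\log^{\kappa}n$ be a power of two with $0\le\kappa\le1$, and let $T=O(\log n)$. One can maintain $\lin(k,c,T)$ with
\begin{itemize}
\item $O(k\log n)$ words of space,
\item worst-case update time $t_u=O(\log^{(1+\kappa)^2/4+\eps}n)$, and
\item extra query time $O(t_u\cdot k\log n)$.
\end{itemize}
For $k<\log^{o(1)}n$, the update time is $O(\log^{\omega-2+\eps}n)\le O(\log^{1/4+\eps}n)$.}
\begin{theorem}\label{thm_main}\thmmain\end{theorem}

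Changing the size of the buffer trades update time against both space and query time. Write
\[\tau(\beta):=\omega(1,\beta,1)-\beta-1,\]
so that $\tau(1)=\omega-2$, and $\tau(\beta)\le 1/(4\beta)$ for $\beta\ge1/2$ by~\cite{Uzn26}.

\begin{theorem}\label{thm_trade}
Let $k<\log^{o(1)}n$ be a power of two and $T=O(\log n)$. For every constant $\beta\ge1/2$, one can maintain $\lin(k,c,T)$ in $O(k\log n+\log^\beta n)$ words, with worst-case update time $O(\log^{\tau(\beta)+\eps}n)$ and extra query time $O(\log^{\beta+\tau(\beta)+\eps}n)$.
\end{theorem}

In particular, polylogarithmic space already gives update time $O(\log^\eps n)$. Table~\ref{tab} compares the exponents.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & \cite{AY20} as published & \cite{AY20} with current $\omega$ bounds & this paper\\\hline
word RAM & $0.582$ & $1/2$ & $1/4$\\
extra query time $\log^{1+\eps}n$ & $0.844$ & $3/4$ & $1/2$\\
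cell-probe model & $0.187$ & $1/8$ & $1/9$
\end{tabular}
\caption{Exponent of $\log n$ in the update time, up to $\eps$, for $k<\log^{o(1)}n$ and $O(k\log n)$ words.}\label{tab}
\end{table}

One would like update time $\log^{o(1)}n$ in optimal space. We show that the whole tradeoff of Theorem~\ref{thm_trade} is tight for \emph{algebraic} algorithms, which treat the bits of keys and increments as field elements (Section~\ref{sec_alg}).
Such algorithms may be adaptive, and they may encode their state in any way they like.

\newcommand{\thmlb}{
Let an algebraic algorithm with word-size $w$ maintain the sketch in $S$ words, with amortized update time $t_u$ and query time $t_q$. For every constant $\beta>0$:
\begin{enumerate}
\item if $S=O(w^\beta)$, then $t_u=\Omega(w^{\tau(\beta)})$, however large $t_q$ is;
\item $t_u+t_q/w^\beta=\Omega(w^{\tau(\beta)})$, however large $S$ is.
\end{enumerate}}
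\begin{theorem}\label{thm_lb}\thmlb\end{theorem}

So the algebraic update exponent in optimal space is exactly $\omega-2$. By~\cite{Ope26b} this is $1/4$, and by~\cite{VW26} the exponent for $\log^\beta n$ words is $1/(4\beta)$ when $\beta\ge1$. None of our proofs uses these two preprints.

\bigskip
Applications need only the guarantees of a sketch, and we can go further by changing how the repetitions are drawn. First, we can handle any number of buckets. Let $\nu_{-k}$ be $\nu$ with its $k$ entries of largest magnitude set to zero.

\begin{theorem}\label{thm_allk}
For every $k\le n$ and constant $C$, there is a data structure with $O(k\log n)$ words and worst-case update time $O(\log^{2/3+\eps}n)$ that returns $\nu_u\pm\|\nu_{-k}\|_2/\sqrt k$ for any given $u$ with probability $1-n^{-C}$.
After extra query time $O(k\log^{5/3+\eps}n)$, each such query takes time $\log n\cdot\poly\log\log n$.
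\end{theorem}

As with the \Count{} sketch, querying every $u$ finds the $\ell_2$ heavy hitters. We know of no earlier update time $\log^{1-\Omega(1)}n$ in this space that holds for all $k$.

Second, the barrier of Theorem~\ref{thm_lb} comes from long increments. Let $\lin^*(k,c,T)$ be the variant of the sketch in which the \emph{joint} function $u\mapsto(h_1(u),\dots,h_T(u))$ is $cT$-wise independent.
Lemma~\ref{lem_chernoff} shows that the usual amplification by median, minimum or majority remains valid for it.

\begin{theorem}\label{thm_small}
Let $k<\log^{o(1)}n$ be a power of two and $T=O(\log n)$. Suppose that all updates have $|\Delta|<2^b$, where $1\le b\le\sqrt{\log n}$. One can maintain $\lin^*(k,c,T)$ in $O(k\log n)$ words, with worst-case update time
$t_u=\min\{kb\cdot\poly\log\log n,\ O(\log^\eps n)\}$
and extra query time $O(t_u\log n)$.
\end{theorem}

For $\pm1$ updates and constant accuracy, this gives update time $\poly\log\log n$ for $\ell_2$ norm estimation, point query and heavy hitters, with failure probability $1/\poly(n)$ and $O(\log n)$ words.

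Third, for the two applications highlighted in~\cite{AY20}, the best update time costs almost nothing in query time.

\begin{theorem}\label{thm_query}
For every constant $C$, there is a data structure for arbitrary increments, with $O(\log n)$ words and worst-case update time $O(\log^{\omega-2+\eps}n)$, that returns $(1\pm0.1)\|\nu\|_2$, or $\nu_u\pm0.1\|\nu\|_2$, with probability $1-n^{-C}$ in \emph{total} query time $\log n\cdot\poly\log\log n$.
\end{theorem}

Lastly, we improve the cell-probe bound of~\cite{AY20}.

\begin{theorem}\label{thm_cell}
Let $k<\log^{o(1)}n$ be a power of two and $T=O(\log n)$. In the cell-probe model, one can maintain $\lin(k,c,T)$ in $O(k\log n)$ cells with $O(\log^{1-2/\omega+\eps}n)\le O(\log^{1/9+\eps}n)$ probes per update in the worst case.
\end{theorem}

Two questions remain open. Theorem~\ref{thm_lb} concerns algebraic algorithms that maintain the sketch itself; we do not prove a lower bound for all word RAM algorithms (see Remark~\ref{rem_ram}) or for the estimation problems. Also, we do not know whether the exponents for large $k$ can be brought down to $1/4$.

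\subsection{Our technique}
We keep the framework of~\cite{AY20}, in which applying $w=\Theta(\log n)$ buffered updates reduces to multiplying two $w\times w$ binary matrices.
Their recursion ends at blocks of side $w^{1/3}$, whose \emph{schoolbook} product fits in a word.
We end it at blocks of side $w^{1/\omega}$, whose \emph{fast} product is a circuit of size about $w$ and small depth.
A word RAM evaluates any such circuit in $\poly\log w$ steps, by the technique of Brodnik, Miltersen and Munro~\cite{BMM97}.
The whole product then takes time about $w^{\omega-1}$, so the word saves a full factor of $w$.
Running the top of the recursion depth-first and the bottom breadth-first is familiar from parallel matrix multiplication~\cite{BDHLS12}.

With $k$ buckets we can afford a buffer of $kw$ updates, but the corresponding $kw\times kw$ matrix no longer fits in memory.
It is sparse, however. We never store it or its combinations near the top of the recursion, and we rebuild each subproblem from the list of ones at the first level where it fits.

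For larger $k$, we split the keys into groups that contain about $\sqrt w$ heavy coordinates each, and sketch every group with $\sqrt w$ repetitions.
This fails with probability $2^{-\Omega(\sqrt w)}$, so $O(\sqrt w)$ splittings suffice.
A single splitting into groups with $O(\log n)$ heavy coordinates was used in~\cite{LNNT16}.

For the lower bound, we feed the algorithm slightly more data than it can store, and perturb the stream in directions that leave the state unchanged to first order.
In these directions the query algorithm cannot contribute any useful product, so all products must have been computed during the updates.
A degeneration argument shows that these directions still contain a large matrix multiplication.

\subsection{Organization}
Section~\ref{sec_prelim} fixes the models and tools. Section~\ref{sec_upper} gives the streaming algorithms. Section~\ref{sec_mm} gives the matrix multiplication algorithm and the cell-probe bound. Section~\ref{sec_lb} proves the lower bound.

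\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
The notation $\tO$ hides factors of $\poly\log w=\poly\log\log n$. A random function is \emph{$c$-wise independent} if its values at any $c$ distinct keys are uniform and independent. Probabilities refer to a fixed stream and query.

Let $\langle M,N,P\rangle$ denote the product of an $M\times N$ and an $N\times P$ matrix.
The exponent $\omega(a,b,c)$ is the infimum of all $\gamma$ such that $\langle\lceil q^a\rceil,\lceil q^b\rceil,\lceil q^c\rceil\rangle$ has rank $O(q^\gamma)$. It is the same over $\mathbb Q$ and $\bC$, and $\omega=\omega(1,1,1)$.
We write $\MM(w^a,w^b,w^c):=w^{\omega(a,b,c)}$ and use the following standard facts~\cite{BCS97}.
The function $\MM(M,N,P)$ is symmetric, nondecreasing, and at least $\max\{MN,NP,MP\}$.
Multiplying one argument by $\lambda\ge1$ multiplies it by at most $\lambda$.
It is at most the border rank of $\langle M,N,P\rangle$.

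\begin{proposition}[{\cite[Theorem~1.1]{Uzn26}, \cite[Theorem~1.2]{ABZ26}}]\label{prop_rect}
Let $a\ge b\ge c>0$. If $c(a+b)\le ab$, then $\omega(a,b,c)=a+b$. Otherwise, $\omega(a,b,c)\le(ab+bc+ca)^2/(4abc)$.
\end{proposition}
We need two special cases:
\begin{equation}\label{eq_rect}
\omega(1,\beta,1)\le1+\beta+\frac1{4\beta}\quad(\beta\ge1/2),\qquad
\omega(1+\kappa,1+\kappa,1)\le\frac{(3+\kappa)^2}4\quad(0\le\kappa\le1).
\end{equation}

\subsection{Model of Computation}
\subsubsection{Standard word RAM}
The unit-cost operations are arithmetic, bitwise operations and shifts on $w$-bit words.
We may enlarge $w$ by a constant factor at constant cost. So we assume that keys fit in a word, that $|\Delta|,\|\nu\|_1<2^{w-1}$, and, after adding unused repetitions, that $T=w$ in our theorems. Counters are computed modulo $2^w$.
As in~\cite{AY20}, the algorithms use precomputed masks that do not depend on the stream. We count their space, but not the one-time cost of computing them.

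Arithmetic in $\F_{2^w}$ takes time $\tO(1)$ (see~\cite[Section~2.2]{AY20}). A polynomial of degree less than $d$ can be evaluated at $d$ points with $d\cdot\poly\log d$ field operations~\cite[Chapter~10]{GG13}. The use of this for hashing buffered keys is due to~\cite{KNPW11}.

Call a Boolean circuit \emph{shallow} if it has fan-in two and depth $\tO(1)$. Its size counts inputs and outputs. Data is \emph{packed} if it is stored as one bit string in consecutive words. The next lemma follows the method of~\cite{BMM97}.

\begin{lemma}\label{lem_circ}
A fixed shallow circuit of size $s\le\poly(w)$ can be evaluated on packed data in $\tO(1+s/w)$ time and words of space, masks included.
\end{lemma}
\begin{proof}
Use NAND gates, and replace fan-out by binary trees of copy gates. This gives $\tO(1)$ layers of width $O(s)$.
To evaluate a layer, permute its wires so that the first inputs of the NAND gates, their second inputs, and the inputs of the copy gates form three word-aligned arrays. Then apply bitwise operations and copy, in time $O(1+s/w)$.
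A fixed permutation of $O(s)$ bits is realized by a Bene\v s network~\cite{Ben64} with $O(\log s)$ stages.
Each stage swaps selected pairs of bits at one fixed distance. This takes one mask of $O(s)$ bits and $O(1+s/w)$ shifts and bitwise operations.
\end{proof}

Rearranging bits, adding integers, prefix sums, and sorting $O(\log w)$-bit records~\cite{Bat68} all have shallow circuits of near-linear size. Any usual arithmetic on $O(\log w)$-bit integers has circuits of size $\tO(1)$.

\subsubsection{Algebraic algorithms}\label{sec_alg}
In this model a word is a vector of $w$ complex numbers, standing for $w$ bits. We take $w$ to be even.
The hash function is an arbitrary injective polynomial map $h:\bC^w\to\bC^T$.
An update is a pair $(u,y)\in\bC^w\times\bC^w$, holding the digits of the key and of the increment.
A query must return the $T\times w$ matrix $\sum_i h(u_i)y_i^\top$, summed over all updates so far. Its rows hold the digits of the counters, without carries.

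Between operations, the algorithm keeps $S$ words and any amount of discrete information.
It computes with $+,-,\times,/$ and constants. It may test values for zero, and use the outcomes to branch and to choose addresses.
The number of steps on a stream is bounded by some function of $w$ and the stream length.
Multiplying two non-constant values, or dividing by one, costs $1/w$, and everything else is free.
Amortized update time $t_u$ means that the first $B$ updates always cost at most $Bt_u$.
The algorithm may make finitely many random choices, provided it is correct on each stream with positive probability.

Thus additions, shifts and permutations are free. The coordinatewise product of two words costs $1$, and their product as polynomials, which is how~\cite{AY20} uses integer multiplication, costs at most $2$.
For linear $h$ with $T=O(w)$, the recursion behind Theorem~\ref{thm_trade} runs in this model with the same bounds.

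\subsection{Reduction to Batch Problem}
We use the following deamortization, which fills one buffer while flushing another in the background.

\begin{proposition}[{\cite[Proposition~1]{AY20}}]\label{prop_batch}
Suppose that a data structure occupies $O(S)$ words, and that $B=O(S)$ updates can be applied to it in time $t\ge S$ using $O(S)$ words. Then it can be maintained in $O(S)$ words, with worst-case update time $O(t/B)$ and extra query time $O(t)$.
\end{proposition}

\section{Update Efficient Streaming Algorithms}\label{sec_upper}

We start with the main theorem.

\begin{restate}[Theorem~\ref{thm_main}]\thmmain\end{restate}

It follows from a batch algorithm that works for all shapes.

\begin{lemma}\label{lem_batch}
Let $k\le\poly(w)$ be a power of two, $\sqrt w\le T\le w$, and $\sqrt w\le B\le\poly(w)$. For a suitable $c$-wise independent family, $B$ updates can be applied to $\lin(k,c,T)$ in time $O(w^{\eps-1}\MM(kT,B,w))$ using $O(kT+B)$ words, seeds included.
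\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_trade}]
Combine Lemma~\ref{lem_batch} for $T=w$ with Proposition~\ref{prop_batch}. The update time is $O(w^\eps\MM(kw,B,w)/(Bw))$.
For Theorem~\ref{thm_main}, take $B=kw$. Up to $\eps$, the exponent is $\omega(1+\kappa,1+\kappa,1)-2-\kappa$. This is at most $(1+\kappa)^2/4$ by~\eqref{eq_rect}, and it is $\omega-2+o(1)$ when $\kappa=o(1)$.
For Theorem~\ref{thm_trade}, take $B=\lceil w^\beta\rceil$ and use $\MM(kw,B,w)\le k\cdot\MM(w,B,w)$.
\end{proof}

The lemma rests on the next theorem, which we prove in Section~\ref{sec_mm}. Its space bound depends on the number of ones in the left matrix and not on its area.

\newcommand{\thmmm}{
Let $M,N,P\le\poly(w)$. Let $X\in\{0,1\}^{M\times N}$ be given as a packed list of $E$ triples (row, column, bit) with distinct positions, all unlisted entries being zero. Let $Y\in\{0,1\}^{N\times P}$ be packed. The integer product $XY$ can be computed in packed form in time $O(w^\eps(1+\MM(M,N,P)/w))$ using $O(w^\eps(1+(E+NP+MP)/w))$ words.}
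\begin{theorem}\label{thm_mm}\thmmm\end{theorem}

\subsection{Applying a Batch}
\begin{proof}[Proof of Lemma~\ref{lem_batch}]
We use the hash family of~\cite{AY20}. View a key as an element $u\in\F_{2^w}$, and let $\gamma(u)=(1,u,\dots,u^{c-1})$, read as a vector in $\F_2^{cw}$.
For $c$ distinct keys these vectors form a Vandermonde matrix, so they are linearly independent over $\F_{2^w}$ and hence over $\F_2$.
Each of the $\log k$ bits of $h_j(u)$ is $\langle s,\gamma(u)\rangle$ for its own uniform seed $s\in\F_2^{cw}$.
So the $h_j$ are independent of each other and $c$-wise independent. The seeds take $cT\log k=O(kT)$ words.

Let $S=kT+B$ and $\delta=\min\{\eps,1\}/4$. To stay within $O(S)$ words, split the work into $O(w^{2\delta})$ \emph{tiles}. A tile pairs $T'=\lceil T/w^\delta\rceil$ repetitions with $B'=\lceil B/w^\delta\rceil$ updates $(u_i,\Delta_i)$. We process the tiles one at a time, as follows.
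\begin{enumerate}
\item Compute all $\gamma(u_i)$ in time $\tO(B')$. Multiply the $T'\log k\times cw$ matrix of seeds by the $cw\times B'$ matrix with columns $\gamma(u_i)$. The parities of the entries are the bits of all $h_j(u_i)$.
\item Let $X$ be the $kT'\times B'$ matrix with a one in row $(j,h_j(u_i))$ and column $i$ for every pair $(j,i)$. We form only the list of its $T'B'$ ones. Let $Y$ be the $B'\times w$ matrix whose $i$-th row holds the bits of $\Delta_i\bmod 2^w$. Compute $Z=XY$.
\item Add $\sum_{d=0}^{w-1}2^dZ[(j,b),d]$ to counter $(j,b)$. Modulo $2^w$, this is $\sum_{i:h_j(u_i)=b}\Delta_i$.
\end{enumerate}
Since $T\le w$, every list, right factor and product here has $\tO(Sw^{1-\delta})$ entries of $O(\log w)$ bits.
The changes of format are shallow circuits of near-linear size. So is step~3, because splitting the entries of a row of $Z$ into bits turns the sum into a sum of $O(\log w)$ words.
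By Lemma~\ref{lem_circ}, these parts take $\tO(Sw^{-\delta})$ time and words.

Compute both products by Theorem~\ref{thm_mm} with $\delta/2$ in place of $\eps$. This takes $\tO(Sw^{-\delta/2})=O(S)$ words.
We have $\MM(T\log k,cw,B)=O(\MM(kT,B,w))$ and $\MM(kT,B,w)\ge Sw/2$. So a tile takes time $O(w^{\delta-1}\MM(kT,B,w))$, and summing over the tiles proves the lemma.
\end{proof}

\subsection{Any Number of Buckets}
\begin{proof}[Proof of Theorem~\ref{thm_allk}]
Round $k$ up to a power of two, and let $m$ be the power of two in $[\sqrt w,2\sqrt w)$.
If $k\le m$, apply Theorem~\ref{thm_main} to a \Count{} sketch with $O(k)$ buckets, which has the required guarantee~\cite{CCF04}. The exponent is at most $9/16+\eps$.
So assume $k>m$, and let $G=k/m$.

\emph{The sketch.} We keep $R=O(m)$ independent copies of the following structure.
A function $g:[n]\to[G]$, given by $\log G$ bits of a random polynomial of degree at most $m$ over $\F_{2^w}$, splits the keys into groups. It is $(m+1)$-wise independent.
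Each group keeps a $\lin(256m,3,m)$ sketch of its own keys. The groups of one copy share their seeds.
We read a hash value as a bucket $f(v)\in[128m]$ and a sign $\sigma(v)=\pm1$. Each of the $m$ repetitions then yields the estimate
\[\sigma(u)\sum_{v:\ g(v)=g(u),\ f(v)=f(u)}\sigma(v)\nu_v\]
as a difference of two counters. A copy returns the median of its $m$ estimates, and we output the median over the copies.
The counters take $O(RGm^2)=O(kw)$ words and the seeds take $O(w\log w)$ words. A query on up-to-date counters takes time $\tO(Rm)=\tO(w)$.

\emph{Correctness.} Let $\theta^2=\|\nu_{-k}\|_2^2/k$, and let $Q$ be the set of the $2k$ coordinates of largest magnitude. Then $\nu_v^2\le\theta^2$ for $v\notin Q$.
Put $p_v=1$ for $v\in Q$ and $p_v=\nu_v^2/\theta^2$ otherwise, with $0/0=0$. So $0\le p_v\le1$ and $\sum_vp_v\le3k$.
For $v\ne u$ let $x_v=p_v\cdot\mathbf 1[g(v)=g(u)]$, and let $W=\sum_{v\ne u}x_v$.

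As in~\cite{SSS95}, consider the sum of $x_{v_1}\cdots x_{v_m}$ over all ordered tuples of distinct keys other than $u$. Its expectation is at most $(3k/G)^m=(3m)^m$.
If $W\ge7m$, it is at least $(6m)^m$, because any $m$ keys contribute at most $m$ to $W$. Hence $\Pr[W\ge7m]\le2^{-m}$.

Fix $g$ with $W<7m$ and consider one repetition.
Some other key of $Q$ lands in the group and bucket of $u$ with probability at most $\sum_{v\in Q\setminus\{u\}}x_v/(128m)$.
By $3$-wise independence, the error caused by keys outside $Q$ has second moment $\theta^2\sum_{v\notin Q\cup\{u\}}x_v/(128m)$.
By Chebyshev's inequality, the total error exceeds $\theta$ with probability at most $W/(128m)<1/16$.
The median of the $m$ repetitions therefore fails with probability at most $2^m16^{-m/2}=2^{-m}$.
So a copy fails with probability at most $2^{1-m}$. The final median fails with probability at most $2^R2^{(1-m)R/2}$, which is below $n^{-C}$ for a suitable $R=O(m)$.

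\emph{Updates.} Take a batch of $kw$ updates, and treat the copies one at a time.
Evaluate $g$ on $m+1$ keys at a time by multipoint evaluation, and sort the updates by group with counting sort. This takes time $\tO(kw)$.
Cut the updates of each group into chunks of size $mw$, padding the last chunk with zero updates. There are at most $2G$ chunks.
By Lemma~\ref{lem_batch} and~\eqref{eq_rect}, a chunk takes $O(mw)$ words and time $O(w^{\omega(1,3/2,1)-1+\eps})=O(w^{5/3+\eps})$.
Since $RG=O(k)$, the batch takes time $O(kw^{5/3+\eps})$ and $O(kw)$ words. Now apply Proposition~\ref{prop_batch}.
\end{proof}

\subsection{Small Increments}
We first show that $\lin^*$ can replace independent repetitions. The duality step is the sandwiching argument of Bazzi~\cite{Baz09}.

\begin{lemma}\label{lem_chernoff}
Let $H=(h_1,\dots,h_T):[n]\to[k]^T$ be $cT$-wise independent. Let $\mathcal E_1,\dots,\mathcal E_T$ be sets of functions $[n]\to[k]$, each of probability at most $p$ under every $c$-wise independent distribution. Let $N$ be the number of $j$ with $h_j\in\mathcal E_j$. Then $\E(1+\lambda)^N\le(1+\lambda p)^T$ for all $\lambda\ge0$. Hence $N$ obeys the upper-tail Chernoff bound for $T$ independent events of probability $p$.
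\end{lemma}
\begin{proof}
Maximizing $\Pr[\mathcal E_j]$ over $c$-wise independent distributions is a linear program.
Its dual gives a function $\phi_j\ge\mathbf 1_{\mathcal E_j}$ that has mean at most $p$ under the uniform distribution, and that is a sum of terms each depending on the values at $c$ keys.
For $J\subseteq[T]$, the product $\prod_{j\in J}\phi_j(h_j)$ is a sum of terms each depending on $H$ at no more than $cT$ keys.
So its mean is the same as for uniform $H$, which is at most $p^{|J|}$.
Thus all events indexed by $J$ occur together with probability at most $p^{|J|}$. Expanding $\prod_j(1+\lambda\mathbf 1[h_j\in\mathcal E_j])$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_small}]
Recall that $T=w$. Draw $\log k$ independent random polynomials of degree less than $cw$ over $\F_{2^w}$. Let the $l$-th bit of $h_j(u)$ be the $j$-th bit of the value of the $l$-th polynomial at $u$.
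Then $H$ is $cT$-wise independent, and its seed takes $cw\log k$ words.

Take a batch of $w$ updates. Cut the keys and the coefficients into blocks of size $d=w/\poly\log w$, small enough that one multipoint evaluation of size $d$ fits in $O(w)$ words.
Evaluate every block of coefficients on every block of keys, and combine the results by Horner's rule in $u^d$.
This gives all values $H(u_i)$ in time $\tO(w)$ and $O(w\log k)$ words.

For the first time bound, keep $kw$ packed temporary counters of $b+O(\log w)$ bits each.
Given $H(u)$ and $\Delta$, a shallow circuit of size $\tO(kwb)$ applies one update to them. By Lemma~\ref{lem_circ} this takes $\tO(kb)$ time and words.
At the end of the batch, add them to the true counters in time $O(kw)$.

For the second bound, run steps~2 and~3 of Lemma~\ref{lem_batch} on each tile, once for the positive increments and once, subtracting, for the absolute values of the negative ones.
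Now $Y$ has only $b$ columns, and $\MM(kw,w,b)=O(kw^2)$ by~\eqref{eq_rect}. So the batch takes time $O(kw^{1+\eps})$.
In both cases, Proposition~\ref{prop_batch} completes the proof.
\end{proof}

\subsection{Faster query time}
A query needs only the leading digits of the counters. The difficulty is to locate these digits, since the buffered updates may cancel most of the stored values. We do this by binary search with a fingerprint.

\begin{proof}[Proof of Theorem~\ref{thm_query}]
Use a \Count{} sketch of the form $\lin^*(O(1),4,w)$. By the usual analysis~\cite{AMS99,CCF04}, with enough buckets each repetition estimates $\|\nu\|_2$, or $\nu_u$, within $0.05\|\nu\|_2$ with probability $0.99$.
Take $w$ to be a large multiple of $\log n$. By Lemma~\ref{lem_chernoff}, with high probability at most $w/4$ repetitions fail.

Let $y\in\Z^m$ be the vector of signed counters, where $w\le m=O(w)$.
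For even $q\le w$, the $q$-th moment of $y_j$ is the same as under full independence, so it is at most $q^{q/2}\|\nu\|_2^q$ by Khintchine's inequality. Hence $\|y\|_\infty\le w\|\nu\|_2$ with probability $1-w^{-\Omega(w)}$.

We apply batches of $w$ updates by hashing as in Theorem~\ref{thm_small} and then running steps~2 and~3 of Lemma~\ref{lem_batch}. This gives the claimed update time.
The background flush works on a copy of the counters. So at query time we have $y=y'+\sum_i\Delta_ia_i$, where $y'$ is stored, the sum is over at most $2w$ buffered updates, and $a_i\in\{0,\pm1\}^m$.
We compute all $a_i$, each as two bit masks, in time $\tO(w)$.

For $0\le l\le w$, let
\[z^l=\lfloor y'/2^l\rfloor+\sum_i\lfloor\Delta_i/2^l\rfloor a_i,\qquad\text{so that}\qquad\|z^l-y/2^l\|_\infty\le3w.\]
Let $\Lambda=\Theta(w^4)$ be a power of two, and let $e^l$ be $z^l$ reduced modulo $\Lambda$ into $[-\Lambda/2,\Lambda/2)$. With packed $O(\log w)$-bit counters, we can compute $e^l$ in time $\tO(w)$.

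At initialization, draw a uniform injection $\pi:[m]\to[17m]$ and uniform bits $\xi_j$, and let $r_j=\xi_j2^{\pi(j)}$.
The inner product of $r$ with a bit mask is a masked permutation of its bits. So by Lemma~\ref{lem_circ}, all $\langle r,a_i\rangle$ take time $\tO(w)$.
We can then test whether $\langle r,z^l-e^l\rangle=0$ in $O(w)$ further time, by linearity.

Suppose that $v=z^l-e^l$ has at least $s=\lfloor w/8\rfloor$ nonzero entries. Reveal $\pi$ on $s$ of them in turn.
The $2$-adic valuation of $2^{\pi(j)}v_j$ repeats an earlier one with conditional probability at most $s/(16m)\le1/16$.
So at least $s/2$ distinct valuations appear, except with probability $2^s16^{-s/2}=2^{-s}$.
Integers with distinct valuations have distinct subset sums, so in that case $\langle r,v\rangle=0$ with probability at most $2^{-s/2}$ over $\xi$.
Hence, with high probability, for every $l$ that passes the test, $e^l$ and $z^l$ differ in fewer than $w/8$ entries.

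Level $w$ passes, since $e^w=z^w$. If level $0$ passes, use $e^0$ in place of $y=z^0$.
Otherwise, binary search finds a level $l$ that passes while $l-1$ fails. Then $z^{l-1}\ne e^{l-1}$, so $\|y\|_\infty\ge2^{l-1}(\Lambda/2-3w)$.
Outside fewer than $w/8$ entries, $2^le^l$ therefore differs from $y$ by at most $3w2^l=O(\|y\|_\infty/w^3)=o(\|\nu\|_2)$, and we use it in place of $y$.
In either case, more than half of the repetitions give an estimate within $0.1\|\nu\|_2$, and so does their median. The query takes time $\tO(w)$ and $O(w)$ words.
\end{proof}

\section{Fast Matrix Multiplication}\label{sec_mm}

\subsection{Word RAM model}
\begin{restate}[Theorem~\ref{thm_mm}]\thmmm\end{restate}

\begin{proof}
Let $\eta=\eps/5$. Round $\log_wM$, $\log_wN$ and $\log_wP$ up to multiples $a,b,c$ of $\eta$. Only finitely many triples $(a,b,c)$ arise.
For a large enough constant $q\ge2^{1/\eta}$, and $(q_1,q_2,q_3)=(\lceil q^a\rceil,\lceil q^b\rceil,\lceil q^c\rceil)$, there is a bilinear algorithm over $\mathbb Q$ for $\langle q_1,q_2,q_3\rangle$ with $r\le q^{\omega(a,b,c)+\eta}$ products.
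After clearing denominators, it has integer coefficients and computes $D$ times the product, for a constant $D$.

Let $L=\lceil\log_qw\rceil$, and pad the dimensions to $q_1^L,q_2^L,q_3^L$. Each dimension grows by a factor $O(w^{2\eta})$, and $r^L=O(w^{4\eta}\MM(M,N,P))$.
Recursing $L$ times computes $D^LXY$ with integers of $O(\log w)$ bits. We divide by $D^L$ at the end.

A node of depth $l$ in the recursion tree has $n_l=r^{L-l}$ leaves below it. Its left, right and output matrices have at most $n_l$ entries each, because $r\ge\max\{q_1q_2,q_2q_3,q_1q_3\}$.
Let $E'=\max\{E,w\}$. Let $l_0$ be the least $l$ with $(q_1q_2)^{L-l}\le E'$, and let $l_1$ be the least $l$ with $n_l\le w$. Then $l_0\le l_1$.
We traverse the tree depth-first down to depth $l_1$, storing left matrices only at depths $l\ge l_0$. There are three kinds of work, all done by Lemma~\ref{lem_circ}.

\emph{Depths $l<l_1$.} For each child in turn, we form its right matrix, and also its left matrix if $l\ge l_0$. We recurse, and add multiples of the result to the blocks of the output.
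These linear combinations are shallow circuits of near-linear size. They take time $\tO(n_l/w)$ per node, and hence $\tO(r^L/w)$ per level.

\emph{Depth $l_1$.} The whole subtree is a circuit with $O(\log w)$ levels, each with $O(n_{l_1})$ arithmetic operations and constant arithmetic depth. So it is shallow, has size $\tO(w)$, and takes time $\tO(1)$.
By the minimality of $l_1$, there are $O(1+r^L/w)$ such nodes.

\emph{Building a left matrix at depth $l_0$.} Write the row and column indices of $X$ in bases $q_1$ and $q_2$. The leading $l_0$ digits, $I$ and $J$, select a block $X_{I,J}$, and the other digits give a position in the block.
The node reached through children $\rho_1,\dots,\rho_{l_0}$ has left matrix
\[\sum_{I,J}\Bigl(\prod_{t=1}^{l_0}\alpha(\rho_t,I_t,J_t)\Bigr)X_{I,J},\]
where $\alpha$ denotes the left coefficients of the bilinear algorithm.
One circuit computes this from $\rho$ and the list. It turns each triple into a record (position, contribution), and appends a record with contribution zero for every position.
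It sorts the records by position and takes prefix sums within each position. It then sorts again to bring the last record of each position to the front, in order.
This circuit is shallow and has size $\tO(E')$, so the total time is $\tO(r^{l_0}E'/w)$.
If $l_0>0$, then $E'<(q_1q_2)^{L-l_0+1}\le r\,n_{l_0}$. If $l_0=0$, then $E'\le w+r^L$. In both cases the total is $\tO(1+r^L/w)$.

Altogether the time is $\tO(1+r^L/w)$, as claimed.
At any moment we store $O(1)$ matrices and circuits for each of $O(\log w)$ depths. A stored left matrix has at most $E'$ entries, and every other matrix has $O(w^{4\eta}(NP+MP))$ entries.
Each circuit has size near-linear in these quantities or in $w$. This gives the space bound.
\end{proof}

\subsection{Cell-probe model}
An update that makes $t$ probes can multiply any two matrices that fit in $t$ cells. Balancing $t$ against the number of such products gives the exponent $1-2/\omega$, as in the congested clique~\cite{CKKLPS15}.

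\begin{proof}[Proof of Theorem~\ref{thm_cell}]
Let $t=w^{1-2/\omega}$. Follow the proof of Lemma~\ref{lem_batch} with $B=T=w$ and a small constant $\delta$.
Since $k=w^{o(1)}$, the matrix $X$ of a tile can be written out in full. The whole batch then splits into $w^{O(\delta)}$ products of square matrices of side at most $w^{1-\delta}$.

Compute each product depth-first, using a bilinear algorithm for $\langle q,q,q\rangle$ with $r\le q^{\omega+\delta}$ products. Stop at the first depth where the matrices have at most $tw$ entries.
Do each product at that depth in one \emph{block step}, which reads and writes $\tO(t)$ cells.
There are $O((w/t)^{(\omega+\delta)/2})=O(w^{1+\delta})$ block steps.
Since $r\ge q^2$, the total size of the matrices on a level does not decrease with depth. So by Lemma~\ref{lem_circ}, every higher level costs $\tO(tw^{1+\delta})$ word operations.

The batch thus takes $tw^{1+O(\delta)}$ probes and $O(kw)$ cells. Outside block steps it is a word RAM program, so it can be paused there.
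Run it in the background as in Proposition~\ref{prop_batch}, never pausing inside a block step. This adds $\tO(t)$ probes to an update, for a total of $tw^{O(\delta)}$.
\end{proof}

\section{Lower Bound}\label{sec_lb}

\begin{restate}[Theorem~\ref{thm_lb}]\thmlb\end{restate}

We need the fact that matrix multiplication stays hard on any two large subspaces.

\begin{lemma}\label{lem_sub}
Let $w$ be even and $B$ divisible by four. Let $K_1\subseteq\bC^{w\times B}$ and $K_2\subseteq\bC^{B\times w}$ be subspaces of codimension at most $wB/8$. Then the map $(U,V)\mapsto UV$ on $K_1\times K_2$ has rank at least $\MM(w,B,w)/8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_lb}]
Consider $B$ updates followed by one query, and view the stream as a point of $\bC^{2wB}$.
A finite union of proper algebraic subsets cannot cover this space. So we can fix the random choices in such a way that the algorithm is correct on a Zariski-dense set of streams.

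Run the algorithm on indeterminates, letting a zero test succeed exactly when the tested rational function is identically zero.
All streams outside a proper algebraic subset follow this path. It is therefore a finite straight-line program, and its output equals $\sum_ih(u_i)y_i^\top$ identically.
Since $h$ is injective, its Jacobian has rank $w$ on a nonempty Zariski-open set.
Choose a stream $(u_i^0,y_i^0)_{i\le B}$ at which no divisor of the program vanishes, and at which the Jacobian $J_i$ of $h$ at $u_i^0$ has rank $w$ for every $i$.
Choose a linear map $\pi:\bC^T\to\bC^w$ that makes every $\pi J_i$ invertible. Introduce coordinates $U_i,V_i\in\bC^w$ by
\[u_i=u_i^0+(\pi J_i)^{-1}U_i,\qquad y_i=y_i^0+V_i.\]
Let $U$ have columns $U_i$, and let $V$ have rows $V_i^\top$. After applying $\pi$ to the output, its Taylor part of bidegree $(1,1)$ in $(U,V)$ is exactly $UV$.

Following Strassen~\cite{Str73}, expand each computed value into homogeneous parts $f=f_0+f_1+f_2+\cdots$. Then
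\begin{equation}\label{eq_quad}
(fg)_2=f_0g_2+f_2g_0+f_1g_1,\qquad (f/g)_2=\bigl(f_2-(f/g)_0\,g_2-(f/g)_1\,g_1\bigr)/g_0.
\end{equation}
So each charged operation adds at most one product of two linear forms to the span of the quadratic parts, and free operations add none.
The bidegree $(1,1)$ part of such a product has rank at most two.

For the second claim, take $B=\lceil w^\beta\rceil$. There are at most $w(Bt_u+t_q)$ charged operations, so $2w(Bt_u+t_q)\ge\MM(w,B,w)\ge w^{\tau(\beta)+\beta+1}$.

For the first claim, enlarge $S$ to $\Theta(w^\beta)$ and take $B=8S$.
The state after the updates consists of $Sw$ rational functions.
Let $K_1$ be the space of all $U$ such that their linear parts vanish at $(U,0)$. Define $K_2$ in the same way for $(0,V)$. Both have codimension at most $Sw=wB/8$.

Restrict to $K_1\times K_2$. There the state has no linear part. The query computes only from the state and constants, so by induction none of its values has a linear part.
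By~\eqref{eq_quad}, the query then adds nothing to the span of the quadratic parts.
Hence $UV$ has rank at most $2wBt_u$ on $K_1\times K_2$. Lemma~\ref{lem_sub} gives
$t_u\ge\MM(w,B,w)/(16wB)=\Omega(w^{\tau(\beta)})$.
\end{proof}

It remains to prove the lemma. We use the Borel fixed point theorem: a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point~\cite[Theorem~10.4]{Bor91}. Its use for border rank follows Landsberg and Micha{\l}ek~\cite{LM17}.

\begin{proof}[Proof of Lemma~\ref{lem_sub}]
Let $\rho$ be the rank in question. Consider all pairs of subspaces, of the same dimensions as $K_1$ and $K_2$, on which the product has border rank at most $\rho$.
They form a nonempty closed subset of a product of two Grassmannians. Indeed, in local bases the restricted tensor depends regularly on the pair, and bounded border rank is a closed condition.
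This set is invariant under the action $(U,V)\mapsto(PUQ^{-1},QVR^{-1})$ of invertible upper triangular matrices $P,Q,R$. So it contains a fixed pair $(K_1',K_2')$.

The diagonal matrices act on distinct matrix units by distinct characters. Hence $K_1'$ and $K_2'$ are spanned by matrix units $E_{i,j}$.
By triangularity, if one of them contains $E_{i,j}$, then it contains $E_{i',j'}$ for all $i'\le i$ and $j'\ge j$.

If $K_1'$ missed $E_{w/2,\,B/4+1}$, it would miss every $E_{i,j}$ with $i\ge w/2$ and $j\le B/4+1$. These are more than $wB/8$ units, which is impossible.
So $K_1'$ contains every $E_{i,j}$ with $i\le w/2$ and $j>B/4$.
The same count shows that $K_2'$ contains $E_{3B/4,\,w/2+1}$, and hence every $E_{j,l}$ with $j\le3B/4$ and $l>w/2$.
Keeping the inner indices $B/4<j\le3B/4$ leaves a copy of $\langle w/2,B/2,w/2\rangle$.
Thus $\rho\ge\MM(w/2,B/2,w/2)\ge\MM(w,B,w)/8$.
\end{proof}

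\begin{remark}\label{rem_ram}
For general word RAM algorithms we have only a reduction.
Suppose that $\lin(2,2,w)$ can be maintained for all seeds of the family in Lemma~\ref{lem_batch}, with update time $w^{\tau}$, and with seed-dependent initialization and extra query time $w^{1+\tau}$.
Given $X,Y\in\{0,1\}^{w\times w}$, let the $j$-th seed be $(0,X_j)$, where $X_j$ is row $j$ of $X$. Let the keys be the unit vectors. Let $\Delta_i$ hold $\Theta(w/\log w)$ entries of row $i$ of $Y$, spaced $\lceil\log(w+1)\rceil$ bits apart.
The counters then display the corresponding columns of $XY$, so $O(\log w)$ runs give the whole product in $\tO(w^{2+\tau})$ bit operations on a RAM.
An exponent $\tau<\omega-2$ would therefore multiply matrices polynomially faster than every bilinear algorithm over $\bC$.
\end{remark}

\begin{thebibliography}{CKK{$^+$}15}
\small
\bibitem[ABZ26]{ABZ26} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
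\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
\bibitem[AY20]{AY20} J.~Alman and H.~Yu. Faster update time for turnstile streaming algorithms. In \emph{SODA}, 2020. arXiv:1911.01351.
\bibitem[Bat68]{Bat68} K.~E. Batcher. Sorting networks and their applications. In \emph{AFIPS Spring Joint Computer Conference}, 1968.
\bibitem[Baz09]{Baz09} L.~Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 38(6), 2009.
\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem[BDH{$^+$}12]{BDHLS12} G.~Ballard, J.~Demmel, O.~Holtz, B.~Lipshitz, and O.~Schwartz. Communication-optimal parallel algorithm for Strassen's matrix multiplication. In \emph{SPAA}, 2012.
\bibitem[Ben64]{Ben64} V.~E. Bene\v s. Optimal rearrangeable multistage connecting networks. \emph{Bell Syst. Tech. J.}, 43(4), 1964.
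\bibitem[BMM97]{BMM97} A.~Brodnik, P.~B. Miltersen, and J.~I. Munro. Trans-dichotomous algorithms without multiplication: some upper and lower bounds. In \emph{WADS}, 1997.
\bibitem[Bor91]{Bor91} A.~Borel. \emph{Linear Algebraic Groups}. Springer, second edition, 1991.
\bibitem[CCF04]{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theor. Comput. Sci.}, 312(1), 2004.
\bibitem[CKK{$^+$}15]{CKKLPS15} K.~Censor-Hillel, P.~Kaski, J.~H. Korhonen, C.~Lenzen, A.~Paz, and J.~Suomela. Algebraic methods in the congested clique. In \emph{PODC}, 2015.
\bibitem[CM05]{CM05} G.~Cormode and S.~Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{J. Algorithms}, 55(1), 2005.
\bibitem[GG13]{GG13} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.
\bibitem[JW13]{JW13} T.~S. Jayram and D.~P. Woodruff. Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans. Algorithms}, 9(3), 2013.
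\bibitem[KNPW11]{KNPW11} D.~M. Kane, J.~Nelson, E.~Porat, and D.~P. Woodruff. Fast moment estimation in data streams in optimal space. In \emph{STOC}, 2011.
\bibitem[LM17]{LM17} J.~M. Landsberg and M.~Micha{\l}ek. On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry. \emph{SIAM J. Appl. Algebra Geom.}, 1(1), 2017.
\bibitem[LNN15]{LNN15} K.~G. Larsen, J.~Nelson, and H.~L. Nguy{\^e}n. Time lower bounds for nonadaptive turnstile streaming algorithms. In \emph{STOC}, 2015.
\bibitem[LNNT16]{LNNT16} K.~G. Larsen, J.~Nelson, H.~L. Nguy{\^e}n, and M.~Thorup. Heavy hitters via cluster-preserving clustering. In \emph{FOCS}, 2016.
\bibitem[Ope26a]{Ope26a} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, October 2026.
\bibitem[Ope26b]{Ope26b} OpenAI. The matrix multiplication exponent is nine fourths. Preprint, November 2026.
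\bibitem[SSS95]{SSS95} J.~P. Schmidt, A.~Siegel, and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J. Discrete Math.}, 8(2), 1995.
\bibitem[Str73]{Str73} V.~Strassen. Vermeidung von Divisionen. \emph{J. Reine Angew. Math.}, 264, 1973.
\bibitem[Uzn26]{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.
\bibitem[VW26]{VW26} V.~Vassilevska Williams. The exponents for rectangular matrix multiplication are also tight. Manuscript, 2026.
\bibitem[WZ26]{WZ26} D.~P. Woodruff and S.~Zhou. The adversarial robustness of sketching and streaming algorithms. arXiv:2607.14432, 2026.
\end{thebibliography}
\end{document}
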